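\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the phase space localization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fraccaroli, Saari and Thiele constructed frequency localized analogues of the
conditional expectation for a dyadic stopping time, with bounds uniform in the
ratio of spatial and frequency scales. We give a short, self-contained proof of
their theorem in full generality. Our operator is a Calder\'on reproducing
formula, truncated sharply at the level sets of a Lipschitz function. It needs
no correction terms, and both error bounds follow from one estimate for a
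single scale.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Fix $d\ge1$, $\alpha>d$ and $1\le p\le\infty$. We measure spatial distances in
the maximum norm and frequencies $\xi$ in the Euclidean norm, and we put
$\widehat\phi(\xi)=\int\phi(x)e^{-2\pi \mathrm{i}x\cdot\xi}\,dx$. Let $\D_j$ be
the set of half-open dyadic cubes in $\R^d$ of side length $2^j$. For a cube $I$
of side length $\ell(I)$, a set $F$ and a function $h$, write
\[
\rho_I(x)=1+\frac{\dist(x,I)}{\ell(I)},\qquad
\rho_I(F)=\inf_{F}\rho_I,\qquad
\|h\|_I=|I|^{-1/p}\|\rho_I^{-3\alpha}h\|_p .
\]
Equivalently, $\rho_I(x)=\inf\{r>1:x\in(2r-1)I\}$, as in \cite{FST}. Let
$\Phi_j$ be the set of continuous functions $\phi$ with
\[
|\phi|\le 2^{-jd}\rho_{[0,2^j]^d}^{-4\alpha},\qquad
\widehat\phi(\xi)=0\quad\text{for }|\xi|\ge2^{-j}.
\]
Let $\Psi_j$ be the set of $\psi\in\Phi_j$ with $\widehat\psi(\xi)=0$ for
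$|\xi|\le2^{-j-2}$. These are the classes $\Phi_j^{4\alpha}$ and
$\Psi_j^{4\alpha}$ of \cite{FST}. Empty suprema are zero.

\begin{theorem}\label{thm}
There is a constant $C=C(d,\alpha)$ with the following property. Let $m\ge0$ be
an integer, let $U\in\D_{i_0}$, and let $M$ be a finite non-empty collection of
pairwise disjoint cubes in $U$. Let $T$ be the set of dyadic subcubes of $U$
that contain an element of $M$. Then there is a linear map sending each
measurable $f$ with $\|f\rho_U^{-\alpha}\|_\infty<\infty$ to a smooth function
$g$ supported in $3U$ such that, with
\[
S=\sup_{i}\ \sup_{I\in T\cap\D_i}\ \sup_{\phi\in\Phi_{i-m-2}}
|I|^{-1/p}\|\rho_I^{-\alpha}(\phi*f)\|_p,
\]
the following hold. First,
\begin{equation}\tag{A}\label{A}
\|g\|_p\le CS|U|^{1/p}.
\end{equation}
Second, for every dyadic cube $J$ with $\ell(J)\le\ell(U)$,
\begin{equation}\tag{B}\label{B}
\sum_{i\le i_0}\ \sum_{I\in T\cap\D_i,\ I\subset J}
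|I|\sup_{\phi\in\Phi_{i-m}}\|\phi*(f-g)\|_I\le CS|J|.
\end{equation}
Third, if in addition no dyadic cube $J'$ with $\ell(J')=\ell(J)$ and
$\rho_J(J')\le1$ contains an element of $T$, then
\begin{equation}\tag{C}\label{C}
\sum_{i\le i_0}\ \sup_{I\in\D_i,\ I\subset J}\ \sup_{\psi\in\Psi_{i-m}}
\|\psi*g\|_I\le CS\|1_U\rho_J^{-\alpha}\|_\infty .
\end{equation}
\end{theorem}

This is Theorem 1.1 of Fraccaroli, Saari and Thiele \cite{FST}, with $3U$ in
place of their $5U$. Our $T$ is their $M_U$, and
$|I|\,\|h\|_I=2^{id/p'}\|\rho_I^{-3\alpha}h\|_p$ for $I\in\D_i$, where
$1/p+1/p'=1$.

\subsection*{Previous work}
Operators of this kind were introduced for $d=1$ by Muscalu, Tao and Thiele
\cite[Proposition 7.4]{MTT}, under the name phase plane projections. Variants
appear in \cite{DT,DLMV} and, recently, in \cite{UMD}. The theorem in all
dimensions is due to \cite{FST}, and it was applied to uniform bounds for
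bilinear multipliers in \cite{FST2}. To our knowledge, the proof in \cite{FST}
is the only previous proof of the full statement.

These constructions multiply each Littlewood--Paley piece of $f$ by the
indicator of a stopping set, and then add correction terms along the boundary of
that set to restore cancellation. In \cite{FST} the corrections are built from a
decomposition of frequency space into cones and from directional primitives. The
main terms and the corrections are estimated separately, in a proof of eleven
lemmas.

\subsection*{What is new}
Our contribution is a different operator and a much shorter proof. There are two
simplifications.

First, we factor each Littlewood--Paley piece as $k_j*u_j$, where $k_j$ has
compact support and vanishing moments, and we place the indicator \emph{inside}
the convolution. The function $k_j*(1_Gu_j)$ is smooth and has cancellation for
every bounded measurable set $G$. So no corrections, cones or product rule are
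needed.

Second, we encode $T$ by one Lipschitz function $t$. Since $k_j$ may have as many
vanishing moments as we like, we can afford to lose a power of the ratio of two
scales. This lets us compare any cube with a \emph{single} cube of $T$, instead
of summing over boundary cubes. The resulting estimate, Lemma \ref{main}, gives
both \eqref{B} and \eqref{C}. In particular \eqref{C}, which occupies Section 5
of \cite{FST}, takes a few lines and has no case distinctions.

\subsection*{Credit for the ingredients}
Telescoping along stopping sets comes from \cite{MTT}. The weighted convolution
inequality \eqref{young}, the transfer of derivatives between kernels, and the
exchange of a stopping set with its complement by frequency support all have
counterparts in \cite{FST}. Truncating a reproducing formula that has one
compactly supported factor is the classical route to atomic decompositions
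\cite{Cal,CF,FJ}. The function $t$ is the regularized stopping scale of David and
Semmes \cite{DS}. We use no results from these papers. The only analytic tools
are Young's inequality and basic properties of the Fourier transform.

\section{The construction}

By translation and dilation we may assume $U=[0,1)^d$, so $i_0=0$. Implicit
constants depend only on $d$ and $\alpha$. Below, all kernels are
$O((1+|x|)^{-4\alpha})$ and act on functions that are $O((1+|x|)^{\alpha})$.
Hence all convolutions converge absolutely and may be regrouped.

\subsection*{The stopping scale}
The set $T$ is finite, contains $U$, and contains every dyadic cube lying between
one of its elements and $U$. Put
\[
t(x)=\min_{I\in T}\bigl(\ell(I)+\dist(x,I)\bigr)=\min_{I\in T}\ell(I)\rho_I(x),
\qquad E_j=\{t\le2^j\}.
\]
The function $t$ is $1$-Lipschitz, is bounded below by a positive number, and
satisfies $t>\dist(\cdot,U)$. So the sets $E_j$ are compact, increase with $j$,
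and are empty for very negative $j$, and $E_0\subset3U$. Moreover,
\begin{equation}\label{near}
x\in E_j,\ j\le0\quad\Longrightarrow\quad
\dist(x,R)<2^j\ \text{ for some }R\in T\cap\D_j .
\end{equation}
Indeed, let $R\in\D_j$ contain a cube that attains the minimum defining $t(x)$.

\subsection*{The reproducing formula}
For a function $\eta$ write $\eta_{[j]}(x)=2^{(m-j)d}\eta(2^{m-j}x)$. Fix a
Schwartz function $\tau$ with $\widehat\tau(\xi)=1$ for $|\xi|\le1$ and
$\widehat\tau(\xi)=0$ for $|\xi|\ge2$. Fix a smooth $\kappa\ge0$ of integral
$1$, supported in the Euclidean ball of radius $1/10$ about the origin. Then
$\operatorname{Re}\widehat\kappa(\xi)>0$ for $|\xi|<5/2$. With
$N=\lceil3\alpha/2\rceil$, we can therefore define Schwartz functions $\sigma$
and $\theta$ by
\[
\widehat\sigma(\xi)=\frac{\widehat\tau(\xi)}{\widehat\kappa(\xi)},\qquad
\widehat\theta(\xi)=
\frac{\widehat\tau(\xi)-\widehat\tau(2\xi)}{(-4\pi^2|\xi|^2)^N\,\widehat\kappa(\xi)},
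\]
where a quotient is zero if its numerator is. Note that $\widehat\theta$ is
supported in $1/2\le|\xi|\le2$. With $\Delta$ the Laplacian, set
\[
k_0=\kappa_{[0]},\quad u_0=\sigma_{[0]}*f,\qquad\text{and}\qquad
k_j=(\Delta^N\kappa)_{[j]},\quad u_j=\theta_{[j]}*f\quad\text{for }j<0.
\]
Then $k_0*u_0=\tau_{[0]}*f$, and $k_j*u_j=(\tau_{[j]}-\tau_{[j+1]})*f$ for
$j<0$.

\subsection*{The operator}
For $j\le0$ let
\[
g_j=k_j*\bigl(1_{\{t\le\frac34 2^j\}}u_j\bigr),\qquad
b_j=k_j*\bigl(1_{\{t>\frac34 2^j\}}u_j\bigr),
\qquad\text{and define}\qquad g=\sum_{j\le0}g_j .
\]
Since $g_j+b_j=k_j*u_j$, telescoping gives
\begin{equation}\label{tele}
\sum_{l=j}^0(g_l+b_l)=\tau_{[j]}*f\qquad(j\le0).
\end{equation}
As $m\ge0$, the function $\kappa_{[j]}$ and its derivatives are supported in
$|x|\le2^j/4$. Since $t$ is $1$-Lipschitz, it follows that
\begin{equation}\label{supp}
g_j=0\ \text{ outside }E_j,\qquad b_j=0\ \text{ on }E_{j-1}.
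\end{equation}
So the sum defining $g$ is finite, and $g$ is smooth, linear in $f$, and
supported in $E_0\subset3U$. In proving the estimates we may assume $S<\infty$.

\section{Estimates for a single scale}

For $I\in\D_i$ and $x,y\in\R^d$, the triangle inequality gives
\begin{equation}\label{tri}
\rho_I(y)\le\rho_I(x)+2^{-i}|x-y|,\qquad
|x-y|\le2^i(\rho_I(x)+\rho_I(y)-1)\le2^i\rho_I(x)\rho_I(y).
\end{equation}
Let $K\in\Phi_{i-m}$, or let $K=\eta_{[i]}$ for a fixed Schwartz function $\eta$.
Then
\begin{equation}\label{young}
\|\rho_I^{-\gamma}(K*h)\|_p\lesssim\|\rho_I^{-\gamma}h\|_p
\qquad(0\le\gamma\le3\alpha).
\end{equation}
This follows from Young's inequality, because
$\rho_I(x)^{-\gamma}\le(1+2^{-i}|x-y|)^{3\alpha}\rho_I(y)^{-\gamma}$ by
\eqref{tri}, while $m\ge0$ and $\alpha>d$ give
\[
\int|K(z)|(1+2^{-i}|z|)^{3\alpha}\,dz\lesssim\int(1+|z|)^{-\alpha}\,dz\lesssim1 .
\]

In the next two lemmas, $i,j\le0$, the set $E_j$ is non-empty, and $I\in\D_i$ is
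arbitrary.

\begin{lemma}\label{size}
Let $v=\tau_{[j]}*f$, or let $v=(\Delta^r\kappa)_{[j]}*(1_Gu_j)$ with $G$
measurable and $r\in\{0,\dots,2N\}$. Then
\[
|I|^{-1/p}\|\rho_I^{-\alpha}v\|_p\lesssim
S\,\rho_I(E_j)^{\alpha}\max\bigl(2^{d(j-i)},2^{\alpha(i-j)}\bigr).
\]
\end{lemma}

\begin{proof}
Let $x\in E_j$ and take $R$ from \eqref{near}. The kernels $\tau_{[j]}$,
$\sigma_{[j]}$, $\theta_{[j]}$ lie in a fixed multiple of $\Phi_{j-m-2}$. So the
definition of $S$ gives
\[
\|\rho_R^{-\alpha}(\tau_{[j]}*f)\|_p+\|\rho_R^{-\alpha}u_j\|_p\lesssim S2^{jd/p}.
\]
By \eqref{young} for the cube $R$, we get
$\|\rho_R^{-\alpha}v\|_p\lesssim S2^{jd/p}$ for either form of $v$. By
\eqref{tri}, for every $y$,
\[
\rho_R(y)\le2+2^{-j}|x-y|\le3\max(1,2^{i-j})\,\rho_I(x)\rho_I(y).
\]
Hence
\[
|I|^{-1/p}\|\rho_I^{-\alpha}v\|_p\lesssim
S\,2^{(j-i)d/p}\max(1,2^{i-j})^{\alpha}\rho_I(x)^\alpha .
\]
Take the infimum over $x\in E_j$ and use $0\le d/p\le d$.
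\end{proof}

\begin{lemma}\label{main}
Let $(h,F)$ be either $(g_j,E_j)$ or $(b_j,E_{j-1}^c)$, and let
$\phi\in\Phi_{i-m}$. Then
\[
\|\phi*h\|_I\lesssim S\,\frac{\rho_I(E_j)^{\alpha}}{\rho_I(F)^{2\alpha}}\cdot
\begin{cases}
2^{d(j-i)}&\text{if }j\ge i,\\
2^{-2\alpha|i-j|}&\text{if }j<i\text{ or }\phi\in\Psi_{i-m}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Write $h=(\Delta^r\kappa)_{[j]}*(1_Gu_j)$, where $r=0$ if $j=0$ and $r=N$ if
$j<0$. We move $n$ Laplacians from $\kappa$ to $\phi$. For the first bound take
$n=0$. For the second take $n=N$ if $j<i$, and $n=-N$ if $j\ge i$ and
$\phi\in\Psi_{i-m}$. In each case $0\le r-n\le2N$, since $j<i$ forces $j<0$.

Fix a Schwartz function $\zeta$ with $\widehat\zeta(\xi)=(-4\pi^2|\xi|^2)^n$ on
the ball $|\xi|\le1$ if $n\ge0$, and on the annulus $1/4\le|\xi|\le1$ if $n<0$.
Comparing the Fourier transforms of the kernels, we find
\[
\phi*h=2^{2n(j-i)}\,\phi*\zeta_{[i]}*v,\qquad
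v=(\Delta^{r-n}\kappa)_{[j]}*(1_Gu_j).
\]
The function $v$ vanishes outside $F$, for the same reason as in \eqref{supp}.
Applying \eqref{young} twice, we obtain
\[
\|\phi*h\|_I\lesssim2^{2n(j-i)}\|v\|_I\le
2^{2n(j-i)}\rho_I(F)^{-2\alpha}\,|I|^{-1/p}\|\rho_I^{-\alpha}v\|_p .
\]
Now apply Lemma \ref{size}. For $n=0$ this gives the first bound. For $n=\pm N$
it gives the second, because then
$2^{2n(j-i)}=2^{-2N|i-j|}\le2^{-3\alpha|i-j|}$, and the maximum in Lemma
\ref{size} is at most $2^{\alpha|i-j|}$.
\end{proof}

\section{Proof of the theorem}

\subsection*{Proof of \eqref{A}}
The layers $L_j=E_j\setminus E_{j-1}$, $j\le0$, partition $E_0$. By
\eqref{supp}, on $L_j$ we have $g_l=0$ for $l<j$ and $b_l=0$ for $l>j$. Thus
\eqref{tele} gives
\[
g=\tau_{[j]}*f-b_j\qquad\text{on }L_j .
\]
If $Q\in\D_{j-2}$ meets $L_j$, then $\rho_Q(E_j)=1$, and Lemma \ref{size} yields
\[
\|1_{Q\cap L_j}\,g\|_p\lesssim S|Q|^{1/p}.
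\]
For $p=\infty$ this proves \eqref{A}. On such a cube $Q$ we have
$2^{j-2}<t<2^{j+1}$. So these cubes, taken over all $j\le0$, lie in $5U$ and
cover each point at most three times. Their total measure is at most
$3\cdot5^d$, and summing $p$th powers proves \eqref{A} for $p<\infty$.

\subsection*{Proof of \eqref{C}}
Let $I\in\D_i$ with $i\le0$, let $x\in I$, and let $\psi\in\Psi_{i-m}$. For
$y\in E_j$, \eqref{tri} gives
\[
t(x)\le2^j+|x-y|\le2^{1+|i-j|}\,2^i\rho_I(y).
\]
Hence $\rho_I(E_j)^{-\alpha}\lesssim2^{\alpha|i-j|}(2^i/t(x))^\alpha$. Since
$g_j=0$ when $E_j$ is empty, Lemma \ref{main} gives
\begin{equation}\label{off}
\|\psi*g\|_I\lesssim
S\sum_{j\le0:\ E_j\ne\emptyset}2^{-2\alpha|i-j|}\rho_I(E_j)^{-\alpha}
\lesssim S\Bigl(\frac{2^i}{t(x)}\Bigr)^{\alpha}.
\end{equation}

Now let $J$ be as in \eqref{C} and $x\in J$. We have $t(x)>\ell(J)$. Otherwise
\eqref{near} would give $R\in T$ with $\ell(R)=\ell(J)$ and
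$\dist(J,R)<\ell(J)$. This distance is an integer multiple of $\ell(J)$, so
$\rho_J(R)=1$, contrary to the hypothesis. Also $t(x)\ge\dist(J,U)$, and
averaging the two lower bounds gives $t(x)\ge\frac12\ell(J)\rho_J(U)$. By
\eqref{off}, the left side of \eqref{C} is at most a constant times
\[
S\rho_J(U)^{-\alpha}\sum_{i:\ 2^i\le\ell(J)}\Bigl(\frac{2^i}{\ell(J)}\Bigr)^\alpha
\lesssim S\rho_J(U)^{-\alpha}=S\|1_U\rho_J^{-\alpha}\|_\infty .
\]

\subsection*{Proof of \eqref{B}}
Let $\eps=(\alpha-d)/3$, and for $I\in T$ put
\[
\mu(I)=\int_{\R^d}\Bigl(\frac{t(z)}{\ell(I)}\Bigr)^{\eps}\rho_I(z)^{-2\alpha}\,dz .
\]
It suffices to prove the two inequalities
\begin{align}
\sum_{I\in T,\ I\subset J}\mu(I)&\lesssim|J|,\label{pack}\\
|I|\,\|\phi*(f-g)\|_I&\lesssim S\mu(I)
\qquad(I\in T\cap\D_i,\ \phi\in\Phi_{i-m}).\label{on}
\end{align}

For \eqref{pack}, let $I\in T\cap\D_i$ with $I\subset J$. Then
$\rho_I\ge\rho_J$, and $\rho_I\ge\max(1,2^{-i}t)$ by the definition of $t$.
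Since $2\alpha=\alpha+(d+\eps)+2\eps$, we get
\[
(2^{-i}t)^\eps\rho_I^{-2\alpha}\le
\rho_J^{-\alpha}\,\rho_I^{-d-\eps}\,\min(t/2^i,\,2^i/t)^\eps .
\]
At every point, $\sum_{I\in\D_i}\rho_I^{-d-\eps}\lesssim1$ and
$\sum_{i\in\Z}\min(t/2^i,2^i/t)^\eps\lesssim1$. So the sum in \eqref{pack} is
$\lesssim\int\rho_J^{-\alpha}\lesssim|J|$.

For \eqref{on}, fix $I$ and $\phi$, and put
$\delta_j=\rho_I(E_{j-1}^c)^{-2\alpha}$. If $y\notin E_{j-1}$, then
$2^{j-1}<t(y)\le2^i\rho_I(y)$. So on the cube $|z-y|\le2^{j-2}$ we have
$t(z)\ge2^{j-2}$ and $\rho_I(z)\le2\rho_I(y)$. Integrating over this cube gives
$\mu(I)\gtrsim2^{jd}\,2^{\eps(j-i)}\rho_I(y)^{-2\alpha}$. Taking the supremum
over $y$, we obtain
\begin{equation}\label{delta}
|I|\,\delta_j\lesssim2^{(d+\eps)(i-j)}\mu(I).
\end{equation}
Since $\phi=\phi*\tau_{[i]}$, identity \eqref{tele} shows that
\[
\phi*(f-g)=\sum_{j=i}^0\phi*b_j-\sum_{j<i}\phi*g_j .
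\]
For $i\le j\le0$ we have $I\subset E_j$, so Lemma \ref{main} gives
\[
\|\phi*b_j\|_I\lesssim S\,2^{d(j-i)}\delta_j .
\]
For $j<i$ we claim that
\[
\|\phi*g_j\|_I\lesssim S\,2^{-2\alpha(i-j)}\delta_j .
\]
We may assume $E_j\neq\emptyset$. If $I$ does not meet $E_j$, then $\delta_j=1$,
and the claim follows from Lemma \ref{main} for $g_j$. If $I$ meets $E_j$, then
$\rho_I(E_j)=1$, and the claim follows from Lemma \ref{main} for $b_j$, because
$\phi*g_j=-\phi*b_j$. Indeed, $\widehat\phi$ vanishes for $|\xi|\ge2^{m-i}$ and
$\widehat{\theta_{[j]}}$ vanishes for $|\xi|\le2^{m-j-1}$, so for $j<i$
\[
\phi*(g_j+b_j)=k_j*\phi*\theta_{[j]}*f=0 .
\]
Summing over $j$ and using \eqref{delta}, we conclude that
\[
|I|\,\|\phi*(f-g)\|_I\lesssim
S\mu(I)\Bigl(\sum_{j\ge i}2^{-\eps(j-i)}+\sum_{j<i}2^{-(2\alpha-d-\eps)(i-j)}\Bigr)
\lesssim S\mu(I).
\]
This proves \eqref{on} and completes the proof of Theorem \ref{thm}. \qed

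\subsection*{Remark}
As in \cite{FST}, the operator does not depend on $p$. It depends on $\alpha$
only through $N$, and the proof uses only $2N\ge3\alpha$. So one operator serves
all $p\in[1,\infty]$ and all $\alpha\in(d,2N/3]$ at once, with constants
depending on $d$, $\alpha$ and $N$.

\end{document}
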